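\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{define}[theorem]{Definition}

\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\bs}{\beta_{sep}}
\newcommand{\ds}{\mathsf{d}^*}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}

\begin{document}

\title[Separating Noether number of direct products]{The separating Noether number of the direct product of an abelian group and an arbitrary finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
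The separating Noether number of $A\times H$ is computed exactly for every finite group $H$ and every finite abelian group $A$ whose rank is at least the Helly dimension of $H$ and whose invariant factors are multiples of $|H|^2$. The known formula for abelian groups is the case $H=1$. For arbitrary $n\ge2$, the separating Noether numbers of $C_n^r\times H$ and $C_n^r$ are shown to differ by an amount that depends only on the parity of $r$, once $r$ is large.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The orbits of a finite group $G$ in a finite dimensional complex $G$-module $V$ can be told apart by polynomial invariants, and by Noether's bound \cite{noether} invariants of degree at most $|G|$ suffice. The degree that is really needed is measured by a number introduced by Kohls and Kraft \cite{kohls-kraft}.

\begin{define}
The \emph{separating Noether number} $\bs(G)$ is the least $d$ such that any two distinct $G$-orbits, in any finite dimensional complex $G$-module, are distinguished by a polynomial invariant of degree at most $d$.
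\end{define}

For the direct power $C_n^r$ of the cyclic group of order $n\geq2$, Schefler \cite[Theorem 1.2]{schefler} proved that
\begin{equation}\label{eq:schefler}
\bs(C_n^{2s-1})=ns,\qquad \bs(C_n^{2s})=ns+\frac n{p_0},
\end{equation}
where $p_0$ is the least prime divisor of $n$. After further work of Schefler, Zhao and Zhong \cite{schefler2,szz,szz2}, Huang \cite{huang} obtained the value for every finite abelian group. For non-abelian groups the literature offers exact values in particular cases, such as the groups of order three times a prime \cite{cziszter}, the groups with a cyclic subgroup of index two, the products of a dihedral group with $C_2$, and the groups of order less than $32$ \cite{ds16,ds32}.

We extend these abelian results by allowing an \emph{arbitrary} finite group $H$ as an additional direct factor. The answer involves the Helly dimension $\kappa(H)$ of \cite{domokos_typical} and, for each prime $q$, a number $\rho_q(H)$ that generalizes the $q$-rank of an abelian group. Both are defined in Section~\ref{sec:prelim} in terms of the subgroups of $H$. We write
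\[c=[H:Z(H)],\qquad \kappa=\kappa(H),\qquad \rho=\max_q\rho_q(H).\]

\begin{theorem}\label{thm:main}
Let $H$ be a finite group, let $n\ge2$ be a common multiple of $\exp(H)$ and $c^2$, and let $p$ be the least prime divisor of $n$ with $\rho_p(H)=\rho$. Then for all $r\ge\kappa$,
\[\bs(C_n^r\times H)=\begin{cases}
\max\{n\kappa,\ ns\},&\mbox{if }r+\rho=2s-1,\\
\max\{n\kappa,\ ns+\frac np\},&\mbox{if }r+\rho=2s.
\end{cases}\]
\end{theorem}

For $H=1$ we have $c=\kappa=1$ and $\rho=0$, so the hypotheses are empty and we recover \eqref{eq:schefler}. Theorem~\ref{thm:main} is a special case of Theorem~\ref{thm:general}, in which the cyclic factors may have different orders and the divisibility hypothesis is weaker. The case $H=1$ of Theorem~\ref{thm:general} is Huang's formula for all finite abelian groups. As a sample of the new cases, for the symmetric groups we get
\[\bs(C_n^r\times \Sym(m))=\frac{n(r+m)}2\qquad\mbox{whenever }r\ge m\ge2\mbox{ and }(m!)^2\mid n.\]
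For $r<\kappa$ we find the value up to an error depending only on $H$ (Corollary~\ref{cor:smallrank}).

One would like to have Theorem~\ref{thm:main} for all large multiples $n$ of $\exp(H)$, but this is false (Example~\ref{ex:heisenberg}). Our second theorem says what holds with no hypothesis on $n$. For an abelian group $B$ with invariant factors $b_i$ put $\ds(B)=\sum(b_i-1)$, and let $B^{[n]}$ be its subgroup of $n$th powers. A \emph{section} of $H$ is a quotient of a subgroup of $H$.

\begin{theorem}\label{thm:alln}
Let $H$ be a finite group, and let $n\ge2$ have least prime divisor $p_0$. Let $\delta$ be the maximum of $\ds(B^{[n]})$ over the abelian sections $B$ of $H$, and put
\[\rho'=\max_{q\mid n}\rho_q(H),\qquad \Delta(r)=\bs(C_n^r\times H)-\bs(C_n^r).\]
\begin{itemize}
\item[(i)] $\Delta(r+2)=\Delta(r)$ for all sufficiently large $r$.
\item[(ii)] If $r\ge2|H|$, then $n\delta\le\Delta(r)\le n(\delta+\rho'+c-1)$.
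\item[(iii)] Let $r\ge 2|H|$. Suppose that $n\ge 4(c-1)$ if $r$ is odd, and $n\ge2p_0(c-1)$ if $r$ is even. Then $\Delta(r)\le n(\delta+\rho')$. If in addition $\gcd(n,|H|)=1$, then $\Delta(r)=n\delta$.
\end{itemize}
\end{theorem}

Several ingredients come from the abelian case. Passing to the complement of a multidegree, and multiplying a multidegree by a unit, are the ideas of \cite[Lemmas 3.1 and 4.3]{schefler}. Reduction modulo a middle invariant factor is used in \cite{szz}, and its combination with a theorem of Klopsch and Lev is due to Huang \cite{huang}. Our lower bounds extend \cite[Lemmas 5.2 and 5.5]{schefler}, using the realization of cosets by pairs of vectors from \cite{domokos_typical}.

Two difficulties are new. First, an invariant may have to involve a summand of $V$ in which its degree is divisible by $n$, merely to shrink a stabilizer. Such a summand costs twice as much as the others in the complement argument. Second, the invariants of a given multidegree may all vanish at a point if some of the degrees are small. After the preliminaries of Section~\ref{sec:prelim}, the two lemmas of Section~\ref{sec:multidegrees} deal with these difficulties. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, and Section~\ref{sec:results} derives the theorems and gives examples.

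\section{The Helly dimension and the $q$-ranks of a finite group}\label{sec:prelim}

Groups are written multiplicatively, $\mu_N$ is the group of complex $N$th roots of unity, and a \emph{character} is a homomorphism to $\CC^\times$. We often use the following form of duality: a character of a finite group that is trivial on the common kernel of some characters lies in the group they generate.

A family of left cosets of subgroups of $H$ is \emph{critical} if it has empty intersection while none of its proper subfamilies does. The \emph{Helly dimension} $\kappa(H)$ is the largest size of a critical family, with $\kappa(1)=1$; see \cite[Section 4]{domokos_typical}.

\begin{define}
Let $q$ be a prime and $K\le H$. A \emph{$q$-system} of length $l\ge0$ on $K$ is a tuple $(\varphi;L_1,\dots,L_l)$, consisting of a homomorphism $\varphi:K\to\mu_q$ and subgroups $L_i\le K$, such that $\varphi$ is trivial on the \emph{intersection} $K\cap L_1\cap\dots\cap L_l$ but becomes non-trivial on it when any one $L_i$ is omitted. The \emph{$q$-rank} $\rho_q(H)$ is the largest length of a $q$-system on a subgroup of $H$.
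\end{define}

Thus for each $j$ there is a \emph{witness} $x_j\in K$ lying in all $L_i$ with $i\ne j$ and satisfying $\varphi(x_j)\ne1$. After passing to powers, the witnesses have $q$-power order. In particular $\rho_q(H)=0$ if $q\nmid|H|$. If $l\ge1$ and $1\ne\zeta\in\mu_q$, then $L_1,\dots,L_l,\varphi^{-1}(\zeta)$ is a critical family. Hence
\begin{equation}\label{eq:rhokappa}
\rho_q(H)+1\le\kappa(H).
\end{equation}
A $q$-system can be pulled back along a surjection. It also descends to the quotient by any normal subgroup of $K$ contained in its intersection.

\begin{lemma}\label{lem:extend}
Let $(\varphi;L_1,\dots,L_l)$ be a $q$-system on $K$ with intersection $Y$, and let $\xi:K\to\mu_q$ be a homomorphism that is non-trivial on $Y$. Then $(\xi;L_1,\dots,L_l,\ker(\xi\varphi^{-1}))$ is a $q$-system on $K$ with intersection $Y\cap\ker\xi$.
\end{lemma}
\begin{proof}
The intersection is as stated because $\varphi$ is trivial on $Y$. Omitting the last subgroup leaves $Y$, on which $\xi$ is non-trivial. For a witness $x_j$ of the old system, choose $y\in Y$ with $\xi(x_jy)=\varphi(x_j)$. Since $\varphi(x_jy)=\varphi(x_j)\neq1$, the element $x_jy$ is a witness for $L_j$ in the new system.
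\end{proof}

\begin{lemma}\label{lem:additive}
If $B$ is a finite abelian group whose Sylow $q$-subgroup has rank $d$, then $\rho_q(B\times H)=d+\rho_q(H)$.
\end{lemma}
\begin{proof}
As witnesses can be chosen of $q$-power order, we may replace $B$ by its Sylow $q$-subgroup. By induction we may assume that $B$ is a non-trivial cyclic $q$-group. Pull back a $q$-system on $K\le H$ to $B\times K$, and apply Lemma~\ref{lem:extend} with a surjection $B\times K\to B\to\mu_q$. This gives $\rho_q(B\times H)\ge1+\rho_q(H)$.

Conversely, take a $q$-system $(\varphi;L_1,\dots,L_l)$ with $l\ge1$ on a subgroup of $B\times H$. The subgroups $L_i\cap B$ form a chain; say $L_l\cap B$ is the smallest. The restriction of $\varphi$ and the subgroups $L_i\cap L_l$ $(i<l)$ form a $q$-system on $L_l$ whose intersection contains $L_l\cap B$. It descends to $L_l/(L_l\cap B)$, which embeds in $H$. So $l-1\le\rho_q(H)$.
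\end{proof}

\begin{define}\label{def:admissible}
An integer $n\ge2$ is \emph{admissible} for $H$ if
\begin{itemize}
\item[(A1)] $\exp(H)$ divides $n$;
\item[(A2)] for each prime $q\mid n$, the map $h\mapsto h^{n/q}$ is a homomorphism $H\to Z(H)$;
\item[(A3)] $n\ge2p(c-1)$, where $p$ is the least prime divisor of $n$ with $\rho_p(H)=\rho$.
\end{itemize}
\end{define}

The prime $p$ exists by (A1). If $n$ satisfies (A1) and (A2), then so does every multiple $N$ of $n$, because for a prime $q\mid N$ the number $N/q$ is a multiple of $n/q$ if $q\mid n$, and of $n$ otherwise.

\begin{lemma}\label{lem:admissible}
Every common multiple $n\ge2$ of $\exp(H)$ and $c^2$ is admissible for $H$.
\end{lemma}
\begin{proof}
The transfer $H\to Z(H)$ is the map $h\mapsto h^c$. For each prime $q\mid n$ we have $qc\mid n$, which gives (A2). Condition (A3) is empty for $c=1$. If $c>1$, then $H/Z(H)$ is not cyclic, so $c\nmid p$ and $n\ne pc$. As $pc\mid n$, we get $n\ge2pc$.
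\end{proof}

We shall use three published results.

\begin{lemma}\label{lem:known}
Let $B$ be a finite abelian group.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 2.1]{klopsch-lev})} For $x_1,\dots,x_k\in B$, every element of $\langle x_1,\dots,x_k\rangle$ has the form $\prod x_i^{y_i}$ with integers $y_i\ge0$ and $\sum y_i\le\ds(B)$.
\item[(ii)] {\rm(\cite[Theorem 3.10]{domokos_abelian})} $\bs(B)\le\ds(B)+1$.
\item[(iii)] {\rm(\cite[Theorem B]{kohls-kraft})} If $P$ is a section of a finite group $G$, then $\bs(P)\le\bs(G)$.
\end{itemize}
\end{lemma}

In (i) the cited theorem is applied to $\langle x_1,\dots,x_k\rangle$, and we use that $\ds$ is monotone on subgroups. In (iii) the reference treats subgroups, and the case of quotients is obvious.

\section{Detecting short multidegrees}\label{sec:multidegrees}

Given subgroups $S_i$ of a group $\Gamma$, we write $S_U=\bigcap_{i\in U}S_i$, with $S_\emptyset=\Gamma$. The \emph{length} of $\mm\in\ZZ^U$ is $|\mm|=\sum m_i$. The next lemma is the heart of the paper. It writes a character as a product of characters of subgroups, and the number of factors is at most the $q$-rank even when the factors with exponent zero are counted twice.

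\begin{lemma}\label{lem:key}
Let $\Gamma$ be a finite group and $Q>1$ a power of a prime $q$. For $i$ in a finite set $\Omega$, let $S_i\le\Gamma$ and let $\omega_i:S_i\to\mu_Q$ be a homomorphism such that $\omega_i^{Q/q}$ extends to a homomorphism $\xi_i:\Gamma\to\mu_q$. Let $\varphi:\Gamma\to\mu_q$ be a homomorphism that is trivial on $\bigcap_{i\in\Omega}\ker\omega_i$. Then there are $U\subseteq\Omega$ and $\mathsf u\in\ZZ^U$ with
\[\varphi=\prod_{i\in U}\omega_i^{u_i}\ \mbox{ on }S_U,\qquad |U|+|\{i\in U:Q\mid u_i\}|\le\rho_q(\Gamma).\]
\end{lemma}
\begin{proof}
Put $K_i=\ker\omega_i$ and $X_i=\ker\xi_i$, so that $K_i\subseteq S_i\cap X_i$. We make three successive choices, each minimal with respect to inclusion:
\begin{itemize}
\item $U\subseteq\Omega$ such that $\varphi$ is trivial on $K_U$;
\item $I\subseteq U$ such that $\varphi$ is trivial on $K_I\cap S_J\cap X_J$, where $J=U\setminus I$;
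\item $E\subseteq J$ such that $\varphi$ is trivial on $K_I\cap S_E\cap X_J$.
\end{itemize}
Let $L_i$ be $K_i$, $S_i$ or $X_i$ according as $i$ lies in $I$, $E$ or $J\setminus E$, and put $Y=L_U$.

Since $\varphi$ is trivial on $Y\cap X_E$, the restriction $\varphi|_Y$ lies in the $\mathbb F_q$-vector space spanned by the $\xi_j|_Y$ with $j\in E$. Choose $F\subseteq E$ indexing a basis of this space. There are then integers $e_j$ $(j\in E)$, with $e_j=1$ for $j\in E\setminus F$, such that
\[\psi=\varphi\prod_{j\in E}\xi_j^{-e_j}\]
is trivial on $Y$. Inside $S_{I\cup E}$, the subgroup $Y$ is the common kernel of the $\omega_i$ $(i\in I)$ and the $\xi_j$ $(j\in J\setminus E)$. Expressing $\psi$ by these characters, we find integers $u_i$ $(i\in I)$ and $e_j$ $(j\in J\setminus E)$ with
\begin{equation}\label{eq:phi}
\varphi=\prod_{i\in I}\omega_i^{u_i}\prod_{j\in J}\xi_j^{e_j}\quad\mbox{on }S_{I\cup E}.
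\end{equation}
Setting $u_j=e_jQ/q$ for $j\in J$ gives the required identity on $S_U$.

If $Q\mid u_i$ for some $i\in I$, then by \eqref{eq:phi} the index $i$ could be moved from $I$ to $J$, against the minimality of $I$. If $q\mid e_j$ for some $j\in J\setminus E$, then \eqref{eq:phi} shows that $\varphi$ is trivial on $K_{U\setminus\{j\}}\subseteq S_{I\cup E}$, against the minimality of $U$. So $Q\mid u_i$ is possible only for $i\in F$, and it remains to show that $|U|+|F|\le\rho_q(\Gamma)$.

For each $i\in U$ the character $\varphi$ is non-trivial on $X_E\cap L_{U\setminus\{i\}}$. For $i\in E$ this is the minimality of $E$, and for $i\notin E$ this subgroup contains $K_{U\setminus\{i\}}$. As $\psi=\varphi$ on $X_E$, we see that $\psi$ and the $L_i$ $(i\in U)$ form a $q$-system on $\Gamma$ with intersection $Y$. Now apply Lemma~\ref{lem:extend} successively with the $\xi_j$, $j\in F$. This is possible because their restrictions to $Y$ are linearly independent, so each is non-trivial on the common kernel in $Y$ of the preceding ones. We obtain a $q$-system of length $|U|+|F|$.
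\end{proof}

For integers $N\geq1$, $p\ge2$ and $k\ge0$ put
\[b_p(N,k)=\begin{cases}Ns,&\mbox{if }k=2s-1,\\ Ns+\frac Np,&\mbox{if }k=2s.\end{cases}\]
Note that $b_2(N,k)=N(k+1)/2$.

\begin{lemma}\label{lem:balance}
Let $p\le q$ be primes and $N=QM$, where $Q>1$ is a power of $q$ and $q\nmid M$. Let $\mathsf a\in(M\ZZ)^U$ have exactly $z$ entries divisible by $N$, and let $|U|+z\le k+1$. Let $c_i\ge0$ $(i\in U)$ be integers with $2p\sum c_i\le N$. Then there are an integer $\ell$ prime to $q$ and $\mm\in\ZZ^U$ with
\[\mm\equiv\ell\mathsf a\pmod N,\qquad m_i\ge c_i\ \ (i\in U),\qquad |\mm|\le b_p(N,k).\]
\end{lemma}
\begin{proof}
Choose $\ell\in\ZZ/Q\ZZ$ uniformly at random, and let $\mm(\ell)\in\{1,\dots,N\}^U$ be congruent to $\ell\mathsf a$. Its $i$th entry is uniformly distributed on $\{N/o,2N/o,\dots,N\}$ for some divisor $o$ of $Q$. If $c_i>0$, this entry is therefore smaller than $c_i$ with probability less than $c_i/N$. Hence the probability that, for some $i$, the $i$th entry of $\mm(\ell)$ or of $\mm(-\ell)$ is smaller than $c_i$ is less than $1/p$.

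Call $\ell$ \emph{good} if $q\nmid\ell$ and $\ell|\mathsf a|$ has distance at most $N/p$ from $N\ZZ$. We claim that this has probability at least $1/p$. If $p=2$ or $N$ divides $|\mathsf a|$, the probability is $1-1/q\ge1/2$. Otherwise $q\ge p\ge3$, and the additive order $o$ of $|\mathsf a|$ modulo $N$ is a power of $q$ with $o\ge q$. Then $\ell|\mathsf a|\equiv jN/o$, where $j$ is uniform modulo $o$, and $q\mid j$ if and only if $q\mid\ell$. Put $x=\lfloor o/p\rfloor$, so $1\le x<o/2$. The number of residues $j$ that make $\ell$ good is
\[2(x-\lfloor x/q\rfloor)\ge x+1>o/p,\]
because $2\lfloor x/q\rfloor<x$. This proves the claim.

So there is a good $\ell$ for which both $\mm(\ell)$ and $\mm(-\ell)$ respect the lower bounds $c_i$. Let $\mm$ be the shorter of the two. Since $|\mm(\ell)|+|\mm(-\ell)|=(|U|+z)N$, we have $|\mm|\le N(k+1)/2$. This suffices if $k$ is odd or $p=2$. If $k=2s$ and $p\ge3$, then $|\mm|\le Ns+N/2$, and $|\mm|$ is within $N/p<N/2$ of a multiple of $N$. Hence $|\mm|\le Ns+N/p$.
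\end{proof}

\section{General upper bounds}\label{sec:upper}

\begin{conv}
From now on $G=A\times H$, where $A=C_{n_1}\times\dots\times C_{n_r}$ with $r\geq1$ and $2\le n_r\mid\dots\mid n_1$. When $r\ge\kappa$ and $n_r$ is admissible for $H$, we let $p$ be the prime in (A3) for $n=n_r$, and put
\[b(A,H)=\begin{cases}n_1+\dots+n_s,&\mbox{if }r+\rho=2s-1,\\ n_1+\dots+n_s+\frac{n_{s+1}}p,&\mbox{if }r+\rho=2s.\end{cases}\]
The indices here are at most $r$, since $\rho\le r-1$ by \eqref{eq:rhokappa}.
\end{conv}

In this section $V=\bigoplus_{i\in\Omega}V_i$ is a $G$-module with irreducible summands $V_i$. So $A$ acts on $V_i$ by a character $\chi_i$, and $Z(H)$ acts on $V_i$ by scalars. The torus $(\CC^\times)^\Omega$ rescales the summands and commutes with $G$.

Let $v\in V$ have all components $v_i$ non-zero. If $g$ preserves the line $\CC v_i$, define $\lambda_i(g)$ by $gv_i=\lambda_i(g)v_i$. For $U\subseteq\Omega$ let $H_U$ consist of the elements of $H$ preserving $\CC v_i$ for all $i\in U$. For $\mm\in\ZZ^U$ we write $\lambda^\mm=\prod\lambda_i^{m_i}$, and similarly $\chi^\mm$. A polynomial has \emph{multidegree} $\mm$ if it is homogeneous of degree $m_i$ in $V_i$ for $i\in U$ and does not involve the other summands.

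\begin{lemma}\label{lem:interpolation}
For each $U\subseteq\Omega$ there are integers $c_i\ge0$ $(i\in U)$ with $\sum c_i\le c-1$ such that the following holds whenever $\mm\in\ZZ^U$ and $\lambda^\mm$ is trivial on $H_U$.
\begin{itemize}
\item[(i)] If $m_i\ge c_i$ for all $i\in U$, then some $H$-invariant $f$ of multidegree $\mm$ has $f(v)\ne0$.
\item[(ii)] Let $w\in V$ be such that no $h\in H$ satisfies $hw_i\in\CC v_i$ for all $i\in U$. If $m_i\ge2c-1$ for all $i\in U$, then we can also achieve $f(w)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $U=\{1,\dots,k\}$, $H_0=H$ and $H_j=H_{\{1,\dots,j\}}$, and put $c_j=[H_{j-1}:H_j]-1$. As $Z(H)\le H_k$, we have $1+\sum c_j\le\prod(1+c_j)\le c$.

The $H_{j-1}$-orbit of $\CC v_j$ contains $c_j$ other lines. For each of them choose a linear form on $V_j$ vanishing on it but not at $v_j$. In case (ii), for each of the $c$ cosets $hZ(H)$ choose also an index $j\in U$ and a linear form on $V_j$ vanishing at $hw_j$ but not at $v_j$. In either case at most $m_j$ forms have been chosen on $V_j$. Multiply all of them, and further linear forms not vanishing at $v$, to get a polynomial $f_0$ of multidegree $\mm$. Put $f(x)=\sum_{h\in H}f_0(hx)$.

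If $h\notin H_U$, then $h\in H_{j-1}\setminus H_j$ for some $j$, so $f_0(hv)=0$. If $h\in H_U$, then $f_0(hv)=\lambda^\mm(h)f_0(v)=f_0(v)$. Thus $f(v)=|H_U|f_0(v)\ne0$. In case (ii) every $f_0(hw)$ is zero.
\end{proof}

Both upper bounds below reduce to the following situation.

\begin{conv}\label{conv:t}
Suppose that $w=tv\notin Gv$ with $t\in\mu_N^\Omega$, and put $T=\langle t\rangle$. The elements $\tau\in T$ with $\tau v\in Gv$ form a proper subgroup of $T$. Choose a prime $q$ and a surjection $\varphi:T\to\mu_q$ that is trivial on this subgroup. Then $q\mid N$, and we write $N=QM$ with $Q$ a power of $q$ and $q\nmid M$. Let $\bar A$ be the image of $A$ in $(\CC^\times)^\Omega$, and put
\[D=\bar A\cap\mu_N^\Omega,\qquad\Gamma=D\times T\times H.\]
The group $\Gamma$ acts on $V$. Let $S_i\le\Gamma$ be the stabilizer of $\CC v_i$, and view $\lambda_i$ as a character of $S_i$. Extend $\varphi$ to $\Gamma$ so that it is trivial on $D\times H$. By construction $\varphi$ is trivial on $\bigcap_{i\in\Omega}\ker\lambda_i$, the stabilizer of $v$ in $\Gamma$. Lemma~\ref{lem:additive} gives
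\begin{equation}\label{eq:rankGamma}
\rho_q(\Gamma)\le r+1+\rho_q(H),\quad\mbox{with strict inequality if }q\nmid n_r.
\end{equation}
\end{conv}

\begin{lemma}\label{lem:separate}
In the situation of Convention~\ref{conv:t}, let $U\subseteq\Omega$ and take the $c_i$ from Lemma~\ref{lem:interpolation}. Suppose that $m_i\ge c_i$ for $i\in U$, and $\lambda^\mm=\varphi^\ell$ on $S_U$ with $q\nmid\ell$. Then some $(D\times H)$-invariant $f$ of multidegree $\mm$ has $f(v)\ne f(w)$.
\end{lemma}
\begin{proof}
We have $S_U=D\times T\times H_U$, and $\lambda^\mm$ is trivial on $D\times H_U$. So Lemma~\ref{lem:interpolation} (i) applies, and the resulting $f$ is $D$-invariant. Moreover $f(w)=\varphi(t)^\ell f(v)\ne f(v)$.
\end{proof}

\begin{proposition}\label{prop:upper}
If $r\ge\kappa$ and $n_r$ is admissible for $H$, then
\[\bs(A\times H)\le\max\{n_1+\dots+n_\kappa,\ b(A,H)\}.\]
\end{proposition}
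\begin{proof}
Let $v,w\in V$ have different orbits. For $N=n_j$ we have
\begin{equation}\label{eq:dstar}
N\ds(A^{[N]})=n_1+\dots+n_j-jN.
\end{equation}
Moreover $\exp(H)\mid N$ and $N\ge\max\{2,4(c-1)\}\ge2c-1$. So if $v_i\ne0$, Lemma~\ref{lem:interpolation} applied to $V_i$ gives an $H$-invariant form $f_{i,N}$ of degree $N$ on $V_i$ with $f_{i,N}(v_i)\ne0$.

If $v_i\ne0=w_i$, then the $G$-invariant $f_{i,n_1}$ separates $v$ and $w$. The case $v_i=0\ne w_i$ is symmetric, and summands with $v_i=w_i=0$ can be deleted. So assume that all $v_i$ and $w_i$ are non-zero.

\emph{Step 1.} Each set $\{h\in H:hw_i\in\CC v_i\}$ is empty or a left coset. Suppose that these sets have empty intersection. Then the same holds with $i$ restricted to some $U\subseteq\Omega$ with $|U|\le\kappa$. Take $N=n_\kappa$. The characters $\chi_i^N$ lie in a group isomorphic to $A^{[N]}$. By Lemma~\ref{lem:known} (i) there are $y_i\ge0$ $(i\in U)$ with $\sum y_i\le\ds(A^{[N]})$ such that $\chi^\mm=1$ for $m_i=N(1+y_i)$. Lemma~\ref{lem:interpolation} (ii) yields a $G$-invariant of multidegree $\mm$ separating $v$ and $w$, and $|\mm|\le n_1+\dots+n_\kappa$ by \eqref{eq:dstar}.

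In the remaining case we move $w$ in its orbit so that $w=tv$ with $t\in(\CC^\times)^\Omega$. From now on let $N=n_s$ if $r+\rho=2s-1$, and $N=n_{s+1}$ if $r+\rho=2s$. By \eqref{eq:dstar},
\begin{equation}\label{eq:split}
b(A,H)=b_p(N,r+\rho)+N\ds(A^{[N]}).
\end{equation}

\emph{Step 2.} Let $A$ act on $\CC^\Omega$ by the characters $\chi_i^N$. This action factors through a group isomorphic to $A^{[N]}$. Suppose that $(1,\dots,1)$ and $t^N$ have different orbits. By Lemma~\ref{lem:known} (ii) they are separated by an invariant monomial, with exponents $y_i$ satisfying $\sum y_i\le\ds(A^{[N]})+1$. Then $\prod f_{i,N}^{y_i}$ is a $G$-invariant separating $v$ and $w$. Its degree is at most $b(A,H)$ by \eqref{eq:split}, since $b_p(N,r+\rho)\ge N$.

In the remaining case we move $w$ by an element of $A$ so that $t\in\mu_N^\Omega$, and adopt Convention~\ref{conv:t}.

\emph{Step 3.} The exponent of $\Gamma$ divides $N$, so $\omega_i=\lambda_i^M$ takes values in $\mu_Q$. By (A2) for $N$, the map $g\mapsto g^{N/q}$ is a homomorphism from $\Gamma$ to $D\times T\times Z(H)$. Let $\xi_i(g)\in\mu_q$ be the scalar by which $g^{N/q}$ acts on $V_i$. Then $\xi_i$ is a character of $\Gamma$ extending $\lambda_i^{N/q}=\omega_i^{Q/q}$. If $g\in\bigcap\ker\omega_i$, then $g^M$ fixes $v$, so $\varphi(g)^M=1$ and hence $\varphi(g)=1$.

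Thus Lemma~\ref{lem:key} applies. It gives $U\subseteq\Omega$ and $\mathsf a=M\mathsf u$ with $\lambda^{\mathsf a}=\varphi$ on $S_U$ and $|U|+z\le\rho_q(\Gamma)$, where $z$ counts the entries of $\mathsf a$ divisible by $N$. Take the $c_i$ from Lemma~\ref{lem:interpolation}; then $2p\sum c_i\le N$ by (A3).

If $q\ge p$, then \eqref{eq:rankGamma} allows us to apply Lemma~\ref{lem:balance} with $k=r+\rho$. If $q<p$, then $q\nmid n_r$ or $\rho_q(H)<\rho$, so $\rho_q(\Gamma)\le r+\rho$. In this case we apply Lemma~\ref{lem:balance} with $2$ in place of $p$ and $k=r+\rho-1$, noting that $b_2(N,r+\rho-1)\le b_p(N,r+\rho)$. In both cases we get $\mm$ with
\[m_i\ge c_i,\qquad|\mm|\le b_p(N,r+\rho),\qquad\lambda^\mm=\varphi^\ell\mbox{ on }S_U,\qquad q\nmid\ell.\]

Let $f$ be given by Lemma~\ref{lem:separate}. Viewed as a character of $\bar A$, $\chi^\mm$ is trivial on $D$, which is the common kernel of the $\chi_i^N$ $(i\in\Omega)$. By Lemma~\ref{lem:known} (i) there are $y_i\ge0$ $(i\in\Omega)$ with $\sum y_i\le\ds(A^{[N]})$ and $\chi^\mm\prod\chi_i^{Ny_i}=1$. Hence $f\prod f_{i,N}^{y_i}$ is a $G$-invariant, of degree at most $b(A,H)$ by \eqref{eq:split}. It separates $v$ and $w$, since each $f_{i,N}$ takes the same non-zero value at both points.
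\end{proof}

\begin{proposition}\label{prop:upperall}
With the notation of Theorem~\ref{thm:alln}, let $r\ge2|H|$. Then $\Delta(r)\le n(\delta+\rho'+c-1)$. Under the size condition on $n$ in part {\rm(iii)}, $\Delta(r)\le n(\delta+\rho')$.
\end{proposition}
\begin{proof}
Let $A=C_n^r$, and let $v,w\in V$ have different orbits. If $(v_i^{\otimes n})_i$ and $(w_i^{\otimes n})_i$ have different $H$-orbits in $\bigoplus V_i^{\otimes n}$, they are separated by an $H$-invariant of degree at most $|H|$. Its pullback to $V$ is a $G$-invariant separating $v$ and $w$, of degree at most $n|H|\le nr/2<\bs(C_n^r)$.

Otherwise we may assume that $w=tv$ with $t\in\mu_n^\Omega$. Delete the summands with $v_i=0$ and adopt Convention~\ref{conv:t} with $N=n$; here $D=\bar A$. Choose a minimal $U\subseteq\Omega$ such that $\varphi$ is trivial on $\bigcap_{i\in U}\ker\lambda_i$. Together with $\varphi$ these kernels form a $q$-system, so $|U|\le r+1+\rho'$ by \eqref{eq:rankGamma}. By duality $\varphi=\lambda^{\mathsf a}$ on $S_U$ for some $\mathsf a\in\ZZ^U$. After multiplying $\mathsf a$ by a multiple of $M$ that is congruent to $1$ modulo $q$, we have $\mathsf a\in(M\ZZ)^U$.

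Put $J=\{j\in U:n\mid a_j\}$ and $K=\bigcap_{i\in U\setminus J}\ker\lambda_i$. The identity $\varphi=\lambda^{\mathsf a}$ and the minimality of $U$ show that $\varphi|_K$ and the subgroups $K\cap\ker(\lambda_j^n)$, $j\in J$, form a $q$-system on $K$. Its intersection contains $K\cap(D\times T)$, so it descends to a subgroup of $H$. Therefore $|J|\le\rho'$, and $|U|+|J|\le k+1$ for $k=r+2\rho'$. By \eqref{eq:schefler}, $b_{p_0}(n,k)=\bs(C_n^r)+n\rho'$.

Take the $c_i$ from Lemma~\ref{lem:interpolation}. Under the size condition, apply Lemma~\ref{lem:balance} with $p=2$ if $r$ is odd and with $p=p_0$ if $r$ is even. This gives $\mm\equiv\ell\mathsf a\pmod n$ with $q\nmid\ell$, $m_i\ge c_i$ and $|\mm|\le b_{p_0}(n,k)$. Without the size condition, apply the lemma with $p=p_0$ and lower bounds $0$, and then add $nc_i$ to $m_i$. This increases the length by at most $n(c-1)$.

On $S_U$ the character $\varphi^\ell\lambda^{-\mm}$ lies in the group generated by the $\lambda_i^n$ $(i\in U)$. These characters are trivial on $D\times T$, so this group embeds in $B^{[n]}$, where $B$ is the abelianization of $H_U$. By Lemma~\ref{lem:known} (i), $\lambda^{\mm+n\mathsf y}=\varphi^\ell$ on $S_U$ for some $\mathsf y\in\ZZ_{\ge0}^U$ with $|\mathsf y|\le\delta$. Lemma~\ref{lem:separate} now gives a separating $G$-invariant of degree at most $|\mm|+n\delta$.
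\end{proof}

\section{A general lower bound}\label{sec:lower}

\begin{lemma}\label{lem:blocks}
Let $V=V_1\oplus\dots\oplus V_k$ be a direct sum of modules over a finite group $G_0$. Let $v,w\in V$ have different orbits, and suppose that for each $i$
\begin{itemize}
\item[(i)] the images of $v$ and $w$ in $V/V_i$ have the same orbit;
\item[(ii)] some element of $G_0$ acts on $V_i$ as a primitive $d_i$th root of unity, and trivially on the other summands.
\end{itemize}
Then $\bs(G_0)\ge d_1+\dots+d_k$.
\end{lemma}
\begin{proof}
If an invariant separates $v$ and $w$, then so does one of its multihomogeneous components. The degree of this component in $V_i$ is positive by (i) and divisible by $d_i$ by (ii).
\end{proof}

Let $g_1L_1,\dots,g_kL_k$ be a critical family in a finite group $P$. Let $V_i$ be the permutation module on $P/L_i$, and let $v_i,w_i$ be the basis vectors belonging to $L_i$ and $g_iL_i$. Then $gv_i\in\CC w_i$ holds exactly when $g\in g_iL_i$, and in that case $gv_i=w_i$. Letting $C_{d_i}$ act on $V_i$ faithfully by scalars, and trivially on the other summands, we get from Lemma~\ref{lem:blocks}
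\begin{equation}\label{eq:blocks}
\bs(C_{d_1}\times\dots\times C_{d_k}\times P)\ge d_1+\dots+d_k\qquad\mbox{for }k=\kappa(P).
\end{equation}
Here the $d_i$ are arbitrary positive integers. For $P=1$ the inequality holds too, as $\bs(C_d)=d$.

\begin{proposition}\label{prop:lower}
If $r\ge\kappa$ and $n_r$ is admissible for $H$, then
\[\bs(A\times H)\ge\max\{n_1+\dots+n_\kappa,\ b(A,H)\}.\]
\end{proposition}
\begin{proof}
The bound $n_1+\dots+n_\kappa$ follows from \eqref{eq:blocks} with $P=H$.

If $r+\rho=2s-1$, take $P=C_{n_{s+1}}\times\dots\times C_{n_r}\times H$. Then $\rho_p(P)=s-1$ by Lemma~\ref{lem:additive}, so $\kappa(P)\ge s$. Apply \eqref{eq:blocks} with $d_i=n_i$ for $i\le s$ and $d_i=1$ for $i>s$.

If $r+\rho=2s$, take $C=C_{n_{s+1}}$ and $P=C_{n_{s+2}}\times\dots\times C_{n_r}\times H$. By Lemma~\ref{lem:additive} there is a $p$-system $(\varphi;L_1,\dots,L_{s-1})$ on some $K\le P$. Choose a surjection $\theta:C\to\mu_p$ and $1\ne\zeta\in\mu_p$. The $s+1$ cosets
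\[C\times L_1,\ \dots,\ C\times L_{s-1},\quad\{(x,g)\in C\times K:\theta(x)\varphi(g)=\zeta\},\quad 1\times P\]
form a critical family in $C\times P$. Realize the first $s$ of them by permutation modules as above, with $C_{n_i}$ acting on $V_i$ by scalars. Realize the last one by $V_{s+1}=\CC$ and $v_{s+1}=w_{s+1}=1$, where $C$ acts faithfully and the other factors act trivially. The central subgroup $\ker\theta$ has order $n_{s+1}/p$ and acts trivially on $V_1,\dots,V_s$. So Lemma~\ref{lem:blocks} gives the bound $n_1+\dots+n_s+n_{s+1}/p$.
\end{proof}

\section{Proofs of the main results, and examples}\label{sec:results}

\begin{theorem}\label{thm:general}
Let $H$ be a finite group and $A=C_{n_1}\times\dots\times C_{n_r}$, where $2\le n_r\mid\dots\mid n_1$. Assume that $r\ge\kappa$ and that $n_r$ is admissible for $H$ (for example, a multiple of $|H|^2$). Let $p$ be the least prime divisor of $n_r$ with $\rho_p(H)=\rho$. Then $\bs(A\times H)$ is the larger of $n_1+\dots+n_\kappa$ and
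\[b(A,H)=\begin{cases}n_1+\dots+n_s,&\mbox{if }r+\rho=2s-1,\\ n_1+\dots+n_s+\frac{n_{s+1}}p,&\mbox{if }r+\rho=2s.\end{cases}\]
\end{theorem}
\begin{proof}
Combine Propositions~\ref{prop:upper} and~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:admissible}, Theorem~\ref{thm:general} applies to $A=C_n^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alln}]
Let $r\ge2|H|$. The upper bounds in (ii) and (iii) are Proposition~\ref{prop:upperall}. For the lower bound, let $B$ be an abelian section of $H$ with invariant factors $b_j\mid\dots\mid b_1$. Then $j<r/2$, and $C_n^r\times B$ has a subgroup isomorphic to
\[C_{\mathrm{lcm}(n,b_1)}\times\dots\times C_{\mathrm{lcm}(n,b_j)}\times C_n^{r-j}.\]
Lemma~\ref{lem:known} (iii) and the case $H=1$ of Theorem~\ref{thm:general} give
\[\Delta(r)\ge\sum_{i=1}^j(\mathrm{lcm}(n,b_i)-n)=n\ds(B^{[n]}).\]
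This proves (ii). If $\gcd(n,|H|)=1$, then $\rho'=0$, which completes (iii).

By (ii) the integers $\Delta(r)$ are bounded. So for (i) it suffices to show $\Delta(r+2)\ge\Delta(r)$, that is, $\bs(G\times C_n^2)\ge\bs(G)+n$ for $G=C_n^r\times H$. Take points $v,w$ with different orbits in a $G$-module $V$ that cannot be separated in degree less than $\bs(G)$. As $\bs(G)>n|H|$, the first paragraph of the proof of Proposition~\ref{prop:upperall} lets us assume that $w=tv$ with $t\in\mu_n^\Omega$.

Let $\zeta$ generate $\mu_n$. On $V\oplus\CC^2$ let $G$ act trivially on the second summand, and let generators $x,y$ of $C_n^2$ act by $t\oplus\mathrm{diag}(1,\zeta)$ and $\mathrm{id}\oplus\mathrm{diag}(\zeta,\zeta)$. The stabilizer of $e=(1,1)$ is $G$, so $(v,e)$ and $(w,e)$ have different orbits. Let $f$ be a bihomogeneous invariant separating them. Its degree in $\CC^2$ is positive by invariance under $x$, and divisible by $n$ by invariance under $y$. Its degree in $V$ is at least $\bs(G)$, since $f(\,\cdot\,,e)$ is a $G$-invariant separating $v$ and $w$.
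\end{proof}

\begin{cor}\label{cor:smallrank}
If $r<\kappa$ and $N_0=\mathrm{lcm}(\exp(H),c^2)$ divides $n_r$, then
\[\kappa-r\le\bs(A\times H)-(n_1+\dots+n_r)\le(\kappa-r)N_0.\]
\end{cor}
\begin{proof}
The lower bound is \eqref{eq:blocks} with $P=H$ and $d_i=1$ for $i>r$. For the upper bound apply Theorem~\ref{thm:general} to $A\times C_{N_0}^{\kappa-r}\times H$, which has $A\times H$ as a quotient.
\end{proof}

\begin{cor}\label{cor:examples}
\begin{itemize}
\item[(i)] Let $H$ be nilpotent. Then $\rho_q(H)$ is the least $d_q$ such that every $q$-subgroup of $H$ can be generated by $d_q$ elements, and $\kappa=\rho+1$. If $r>\rho$ and $n_r$ is admissible for $H$, then $\bs(A\times H)=b(A,H)$.
\item[(ii)] If $r\ge m\ge2$ and $(m!)^2\mid n$, then $\bs(C_n^r\times\Sym(m))=n(r+m)/2$.
\item[(iii)] If $r\ge4$ and $900\mid n$, then $\bs(C_n^r\times\Alt(5))=\max\{4n,\ n(r+3)/2\}$.
\end{itemize}
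\end{cor}
\begin{proof}
A subset of $H$ is \emph{independent} if none of its elements lies in the subgroup generated by the others. Let $\iota(H)$ be the largest size of such a subset. The witnesses of a $q$-system are independent. A critical family of size $k$ can be translated so that its first $k-1$ members are subgroups. Choosing for each $j<k$ an element common to all members except the $j$th, we again get an independent set. Hence $\kappa(H)\le\iota(H)+1$.

(i) Let $H_q$ be the Sylow $q$-subgroup. Burnside's basis theorem gives $\iota(H_q)=d_q$, and witnesses can be chosen in $H_q$, so $\rho_q(H)\le d_q$. Equality holds because $C_q^{d_q}$ is a section of $H$. Every coset in $H$ is a product of cosets in the $H_q$, so $\kappa\le\max_q\kappa(H_q)\le\rho+1$, and \eqref{eq:rhokappa} gives equality. For $r>\rho$ we have $s\ge\kappa$ in Theorem~\ref{thm:general}.

(ii) The sign character and the stabilizers of the sets $\{1,\dots,i\}$, $1\le i<m$, form a $2$-system, with the adjacent transpositions as witnesses. By Whiston's theorem \cite{whiston}, $\iota(\Sym(m))\le m-1$. So $\rho=m-1$, $\kappa=m$ and $p=2$, and Theorem~\ref{thm:main} applies.

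(iii) The non-trivial proper subgroups of $\Alt(5)$ are cyclic of prime order, dihedral of order $4$, $6$ or $10$, or isomorphic to $\Alt(4)$. They all have $\iota\le2$, so $\iota(\Alt(5))\le3$ and $\kappa\le4$. For an odd permutation $\tau$ the cosets $\{g:g(i)=\tau(i)\}$, $1\le i\le4$, form a critical family, so $\kappa=4$. As $\Alt(5)$ is perfect, $q$-systems of positive length exist only on proper subgroups, whence $\rho\le2$. The subgroup $C_2^2$ shows that $\rho_2(\Alt(5))=2$. Finally $n$ is admissible, since $30\mid n/q$ for every prime $q\mid n$, and $n\ge4\cdot59$.
\end{proof}

The case $r=4$ of (iii) shows that the term $n\kappa$ in Theorem~\ref{thm:main} is needed. The last example shows that (A2) cannot be dropped, however large $n$ and $r$ are.

\begin{ex}\label{ex:heisenberg}
Let $p$ be an odd prime and $H$ the non-abelian group of order $p^3$ and exponent $p$, so $\rho=2$ and $\kappa=3$. Let $n=pM$ with $p\nmid M$, and let $r=2s-4$ with $s\ge4$. Then (A1) holds, and so does (A3) for large $M$. The formula of Theorem~\ref{thm:main} would give $n(s-1)+n/p$. We show that in fact $\bs(C_n^r\times H)\ge ns$.

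The group $C_n^r\times H$ has the quotient $C_n^{s-1}\times C_M\times P$, where $P=C_p^{s-3}\times H$. Choose coordinates $x_1,\dots,x_{s-1}$ on $P/Z(H)\cong\mathbb F_p^{s-1}$ with $x_1$ vanishing on $C_p^{s-3}$. The subgroups $L_i=\ker x_i$ of $P$ and the coset $\{\sum x_i=1\}$ form a critical family of size $s$, and $L_1$ is abelian.

Realize all members except $L_1$ by permutation modules $V_2,\dots,V_s$ as in Section~\ref{sec:lower}, rescaled by the factors of $C_n^{s-1}$. Let $V_1$ be induced from a character of $L_1$ that is non-trivial on $Z(H)$, and let $v_1=w_1$ span the inducing line. The stabilizer of this line in $P$ is $L_1$, which acts on it through $\mu_p$. Let $C_M$ rescale $V_1$ faithfully. Then $C_M\times Z(H)$ acts on $V_1$ as the full group $\mu_n$ of scalars, and trivially on the other summands. So Lemma~\ref{lem:blocks} applies with $d_1=\dots=d_s=n$.
\end{ex}

\begin{remark}
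We have not determined the two eventual values of $\Delta(r)$ in Theorem~\ref{thm:alln} for all pairs $(n,H)$. They are given above when $n$ is admissible, and in the coprime case of Theorem~\ref{thm:alln} (iii). We also do not know whether the size condition (A3) can be removed from Theorem~\ref{thm:general}.
\end{remark}

\end{document}
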